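\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{A short proof of the singularity of energy measures on inhomogeneous Sierpinski gaskets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hino and Yasui proved, under either of two additional conditions, that the energy measures on an inhomogeneous Sierpinski gasket are singular with respect to product-type reference measures. We give a short elementary proof that needs neither condition.
\end{abstract}

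\section{Introduction}
On many fractals, the energy of a function is carried by a set of zero volume. Kusuoka~\cite{Kus89} discovered this for the Sierpinski gasket. Ben-Bassat, Strichartz and Teplyaev~\cite{BST99} gave another proof, and wider classes of self-similar sets were treated in \cite{Hi05,HN06}. Kajino and Murugan~\cite{KM20} deduced the singularity from sub-Gaussian heat kernel estimates; see \cite{Ya25} for a version for $p$-energies. Inhomogeneous Sierpinski gaskets, in which each cell chooses its own subdivision rule, need not be self-similar or satisfy such estimates. For these spaces, Hino and Yasui~\cite{HY} proved the singularity under either of two conditions, called (A) and (B), and conjectured that both could be dropped.

This paper gives a simpler proof of their theorem, which also confirms the conjecture. We know of no earlier proof of the unconditional statement. The main observation is the following. Follow a harmonic function into a suitable corner of a cell. The fraction of mass passed on at each step depends only on the subdivision rule, whereas the fraction of energy passed on under a given rule never takes the same value twice. Some rule must recur, so energy and mass cannot be proportional. The Cauchy--Schwarz inequality is therefore strict, and by compactness the sum of $\sqrt{\text{mass}\times\text{energy}}$ over all cells of generation $n$ decays geometrically in $n$. This replaces the uniform asymptotics of matrix products, the case analysis and the martingale criterion used in \cite{HY}.

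Several ingredients are borrowed. Square-root sums as a test for singularity go back to Kakutani~\cite{Ka48}, and a conditional form of this test underlies \cite{Hi05,HN06,HY}. The scheme of making a strict inequality uniform by compactness and then iterating it appears, for logarithms of norms of matrix products, in \cite{BST99}. The use of corner cells comes from \cite{HN06,HY}, and \cite{HY} exploits the fact that the corner matrices of all levels share their eigenvectors. What we add is the monotonicity and pigeonhole argument of Lemma~\ref{lem:key}.

Section~2 fixes the setting and states the theorem. Section~3 contains three standard lemmas, with proofs, and Section~4 proves the theorem. Section~5 collects a few remarks.

\section{Framework and statement of the theorem}
The setting is that of \cite{HY}. Write $l(X)$ for the space of real functions on a set $X$. Let $\tilde K\subset\R^2$ be a closed equilateral triangle with vertex set $V_0=\{p_1,p_2,p_3\}$, and put
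\[
Q(x)=\sum_{1\le j<k\le3}(x(p_j)-x(p_k))^2,\qquad x\in l(V_0).
\]
For an integer $\nu\ge2$, cut $\tilde K$ into $\nu^2$ congruent equilateral triangles and keep the $N(\nu)=\nu(\nu+1)/2$ that are oriented like $\tilde K$. They are the images of $\tilde K$ under homotheties $\psi_1^{(\nu)},\dots,\psi_{N(\nu)}^{(\nu)}$, numbered so that $\psi_i^{(\nu)}(p_i)=p_i$ for $i=1,2,3$. Let $V_1^{(\nu)}$ be the set of their vertices. Each $x\in l(V_0)$ has a unique extension $y\in l(V_1^{(\nu)})$ minimizing $\sum_iQ(y\circ\psi_i^{(\nu)}|_{V_0})$, its \emph{harmonic extension}. Define linear maps $A_i^{(\nu)}$ on $l(V_0)$ by $A_i^{(\nu)}x=y\circ\psi_i^{(\nu)}|_{V_0}$; they fix the constants. By symmetry, there is $r^{(\nu)}>0$ such that
\begin{equation}\label{eq:one}
\sum_{i=1}^{N(\nu)}Q(A_i^{(\nu)}x)=r^{(\nu)}Q(x),\qquad x\in l(V_0).
\end{equation}

Fix a non-empty finite set $T\subset\{2,3,\dots\}$. Introduce letters $i^\nu$, where the superscript is a label, and set
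\[
S^{(\nu)}=\{i^\nu\mid 1\le i\le N(\nu)\},\qquad S=\bigcup_{\nu\in T}S^{(\nu)}.
\]
Let $\cA$ consist of all $q\in(0,1)^S$ with $\sum_{v\in S^{(\nu)}}q_v=1$ for each $\nu\in T$, and fix $q\in\cA$. For $v=i^\nu$, write $\psi_v=\psi_i^{(\nu)}$, $A_v=A_i^{(\nu)}$ and $r_v=r^{(\nu)}$. For a word $w=w_1\cdots w_n$, put
\begin{gather*}
\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n},\qquad A_w=A_{w_n}\cdots A_{w_1},\\
r_w=r_{w_1}\cdots r_{w_n},\qquad q_w=q_{w_1}\cdots q_{w_n},
\end{gather*}
with the usual conventions for the empty word $\emptyset$.

Let $L$ be any assignment of a level $L_w\in T$ to each finite word $w$. The admissible words are given by $\tilde W_0=\{\emptyset\}$,
\[
\tilde W_{n+1}=\{wv\mid w\in\tilde W_n,\ v\in S^{(L_w)}\},\qquad \tilde W_*=\bigcup_{n\ge0}\tilde W_n.
\]
For $w\in\tilde W_*$, let $C_n(w)=\{\xi\in S^n\mid w\xi\in\tilde W_*\}$. Induction on $n$ and \eqref{eq:one} give
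\begin{equation}\label{eq:sum}
\sum_{\xi\in C_n(w)}q_\xi=1,\qquad \sum_{\xi\in C_n(w)}r_\xi^{-1}Q(A_\xi x)=Q(x).
\end{equation}
The \emph{inhomogeneous Sierpinski gasket} and its vertex sets are
\[
G=G(L)=\bigcap_{n\ge0}\bigcup_{w\in\tilde W_n}\psi_w(\tilde K),\qquad V_n=\bigcup_{w\in\tilde W_n}\psi_w(V_0),\qquad V_*=\bigcup_{n\ge0}V_n.
\]
Distinct triangles of generation $n$ can meet only in $V_n$. Hence the sets
\[
U_w=(G\cap\psi_w(\tilde K))\setminus V_n,\qquad w\in\tilde W_n,
\]
are open in $G$ and partition $G\setminus V_n$.

Choose an infinite word $\omega$ at random, letter by letter, so that it begins with $w\in\tilde W_*$ with probability $q_w$. The reference measure $\mu_q$ is the law of the single point of $\bigcap_n\psi_{\omega_1\cdots\omega_n}(\tilde K)$. It has no atoms, and so $\mu_q(V_n)=0$ and $\mu_q(U_w)=q_w$.

For $f\in l(V_*)$ and $w\in\tilde W_*$, define
\[
\cE_w^{(n)}(f)=\sum_{\xi\in C_n(w)}r_{w\xi}^{-1}Q(f\circ\psi_{w\xi}|_{V_0}),\qquad \cE_w(f)=\lim_{n\to\infty}\cE_w^{(n)}(f).
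\]
The sequence is non-decreasing by \eqref{eq:one} and the minimality of harmonic extensions. We omit the subscript when $w=\emptyset$. Thus
\begin{equation}\label{eq:add}
\cE(f)=\sum_{w\in\tilde W_n}\cE_w(f),\qquad n\ge0.
\end{equation}
Let $\cF=\{f\in C(G)\mid\cE(f)<\infty\}$, and define $\cE(f,g)$ by polarization. Then $(\cE,\cF)$ is a strongly local regular Dirichlet form on $L^2(G,\mu_q)$ (see \cite{Ha97} and \cite[Chapter~2]{Ki}); in particular, $\cF$ is a uniformly dense subalgebra of $C(G)$. The \emph{energy measure} of $f\in\cF$ is the finite Borel measure $\mu_{\la f\ra}$ on $G$ determined by
\begin{equation}\label{eq:em}
\int_Gg\,d\mu_{\la f\ra}=2\cE(f,fg)-\cE(f^2,g),\qquad g\in\cF.
\end{equation}

\begin{theorem}\label{th:main}
For every $L$, every $q\in\cA$ and every $f\in\cF$, we have $\mu_{\la f\ra}\perp\mu_q$.
\end{theorem}

The main theorem of \cite{HY} is this statement with one more hypothesis: either (A), that $q_{i^\nu}\ne r^{(\nu)}$ for all $i\in\{1,2,3\}$ and $\nu\in T$, or (B), a recurrence condition on the levels met along certain corner paths.

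\begin{example}
Constant $L$ gives the level-$\nu$ gasket, and an $L_w$ depending only on the length of $w$ gives a scale irregular gasket. Independent, identically distributed $L_w$ give the random recursive gaskets of \cite{Ha97}. For the last class, \cite{HY} obtains almost sure singularity by a separate verification of (B). Theorem~\ref{th:main} applies to every realization.
\end{example}

\section{Preliminary lemmas}
Given $f\in\cF$ and $k\ge0$, let $f_k\in l(V_*)$ be obtained from $f|_{V_k}$ by repeated harmonic extension in each cell. Thus, if $n\ge k$, $w\in\tilde W_n$ and $x=f_k\circ\psi_w|_{V_0}$, then $f_k\circ\psi_{w\xi}|_{V_0}=A_\xi x$ whenever $w\xi\in\tilde W_*$. By \eqref{eq:sum}, for all such $\xi$,
\begin{equation}\label{eq:harm}
\cE_{w\xi}(f_k)=r_w^{-1}r_\xi^{-1}Q(A_\xi x).
\end{equation}

\begin{lemma}\label{lem:approx}
$\cE(f-f_k)\to0$ as $k\to\infty$.
\end{lemma}
\begin{proof}
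Let $n\ge k$. Every $g$ that equals $f$ on $V_k$ satisfies $\cE^{(n)}(g)\ge\cE^{(k)}(f)$, with equality for $g=f_k$. Being a minimizer, $f_k$ is $\cE^{(n)}$-orthogonal to $f-f_k$. Hence $\cE^{(n)}(f-f_k)=\cE^{(n)}(f)-\cE^{(k)}(f)$. Let $n\to\infty$ and then $k\to\infty$.
\end{proof}

For $\{i,j,k\}=\{1,2,3\}$ with $j<k$, put
\[
a_i(x)=x(p_j)+x(p_k)-2x(p_i),\qquad b_i(x)=x(p_j)-x(p_k).
\]
Expanding the squares shows that
\begin{equation}\label{eq:ab}
2Q(x)=a_i(x)^2+3b_i(x)^2.
\end{equation}

The next lemma is known. In fact $\kappa_\nu=r^{(\nu)}$ and $|s_\nu|<r^{(\nu)}$ by \cite[Appendix~A.1]{Ki}, and $s_\nu\ne0$ by the non-degeneracy theorem of \cite{Ts19,CQ20}. We prove what we need directly. Reflection and the maximum principle are combined in a similar way, for a much stronger purpose, in \cite{Ts26}.

\begin{lemma}\label{lem:corner}
For each $\nu\ge2$ there are numbers $\kappa_\nu>s_\nu>0$ such that, for $i=1,2,3$ and $x\in l(V_0)$,
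\[
a_i(A_i^{(\nu)}x)=\kappa_\nu a_i(x),\qquad b_i(A_i^{(\nu)}x)=s_\nu b_i(x).
\]
\end{lemma}
\begin{proof}
By symmetry we may take $i=1$. In barycentric coordinates, $V_1^{(\nu)}$ is the set of triples $z=(z_1,z_2,z_3)$ of non-negative integers with sum $\nu$. Two points are neighbors, that is, vertices of one retained triangle, when one arises from the other by moving a unit between two coordinates. At each point outside $V_0$, a harmonic extension equals its mean over the neighbors.

Let $R$ be the reflection exchanging $z_2$ and $z_3$, and let $h$ be the harmonic extension of the indicator of $p_2$. Put $\alpha=h(\nu-1,1,0)$ and $\beta=h(\nu-1,0,1)$. If $x(p_1)=0$, the harmonic extension of $x$ is $x(p_2)h+x(p_3)h\circ R$, so
\[
A_1^{(\nu)}x=\bigl(0,\ \alpha x(p_2)+\beta x(p_3),\ \beta x(p_2)+\alpha x(p_3)\bigr).
\]
As constants are fixed, the two identities hold with $\kappa_\nu=\alpha+\beta$ and $s_\nu=\alpha-\beta$. It remains to see that $\beta>0$ and $\alpha-\beta>0$. For this we show that $g>0$ on $D$ for each of the pairs
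\[
(g,D)=\bigl(h,\ V_1^{(\nu)}\setminus\{p_1,p_3\}\bigr),\qquad (g,D)=\bigl(h-h\circ R,\ \{z\mid z_2>z_3\}\bigr).
\]
Suppose that $c=\min_Dg\le0$, and take a minimizer $z\in D$ with $z_2$ as large as possible. Since $D\cap V_0=\{p_2\}$ and $g(p_2)=1$, we have $z\notin V_0$. A neighbor of $z$ outside $D$ has value $0$, except that for the second pair it may be $Rz$, with value $-c$. So all neighbors have value at least $c$. Some neighbor has a larger second coordinate; it lies in $D$ and therefore has value greater than $c$. This contradicts the mean value property at $z$.
\end{proof}

Our test for singularity uses the sums
\[
H_n(f)=\sum_{w\in\tilde W_n}\sqrt{q_w\cE_w(f)},
\]
defined for $f\in l(V_*)$ with $\cE(f)<\infty$. Each $H_n$ is a seminorm, being a sum of seminorms. By the Cauchy--Schwarz inequality and \eqref{eq:add},
\begin{equation}\label{eq:H}
H_n(f)\le\sqrt{\cE(f)}.
\end{equation}

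\begin{lemma}\label{lem:test}
If $f\in\cF$ and $H_n(f)\to0$ as $n\to\infty$, then $\mu_{\la f\ra}\perp\mu_q$.
\end{lemma}
\begin{proof}
Expanding the right-hand side of \eqref{eq:em} edge by edge gives
\[
\int_Gg\,d\mu_{\la f\ra}=\lim_{l\to\infty}\sum_{u\in\tilde W_l}r_u^{-1}\sum_{\{y,z\}\subset\psi_u(V_0)}(g(y)+g(z))(f(y)-f(z))^2
\]
for $g\in\cF$. The sums are bounded by $2\cE(f)\sup|g|$, so the formula extends to $g\in C(G)$. If $0\le g\le\mathbf 1_{U_w}$, then for large $l$ only words $u$ beginning with $w$ contribute, and the limit is at most $2\cE_w(f)$. Since $U_w$ is open, it follows that $\mu_{\la f\ra}(U_w)\le2\cE_w(f)$.

Let $\varphi$ be the density of the absolutely continuous part of $\mu_{\la f\ra}$ with respect to $\mu_q$. By the Cauchy--Schwarz inequality,
\[
\int_G\sqrt\varphi\,d\mu_q=\sum_{w\in\tilde W_n}\int_{U_w}\sqrt\varphi\,d\mu_q\le\sum_{w\in\tilde W_n}\sqrt{q_w\,\mu_{\la f\ra}(U_w)}\le\sqrt2\,H_n(f).
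\]
Letting $n\to\infty$ gives $\varphi=0$ $\mu_q$-a.e.
\end{proof}

\section{Proof of the main result}
Put $m=\#T+1$.

\begin{lemma}\label{lem:key}
There is $\theta\in(0,1)$, depending only on $T$ and $q$, such that for all $w\in\tilde W_*$ and $x\in l(V_0)$,
\begin{equation}\label{eq:key}
\sum_{\xi\in C_m(w)}\sqrt{q_\xi\,r_\xi^{-1}Q(A_\xi x)}\le\theta\sqrt{Q(x)}.
\end{equation}
\end{lemma}
\begin{proof}
Both sides are positively homogeneous in $x$ and unchanged when a constant is added to $x$. We may therefore restrict $x$ to the compact set $\{x\mid x(p_1)=0,\ Q(x)=1\}$. As $L$ and $w$ vary, $C_m(w)\subset S^m$ has only finitely many possibilities. So it suffices to show that the left-hand side is less than $1$ for each fixed $w$ and $x$.

Suppose it is not. By \eqref{eq:sum}, both $(q_\xi)$ and $(r_\xi^{-1}Q(A_\xi x))$ are probability vectors on $C_m(w)$. By the equality case of the Cauchy--Schwarz inequality, they coincide. Summing over the extensions of a shorter word and using \eqref{eq:sum} again, we get
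\begin{equation}\label{eq:equal}
Q(A_\xi x)=r_\xi q_\xi\qquad\text{for all }\xi\in C_n(w),\ 0\le n\le m.
\end{equation}

Choose $i$ with $a_i(x)\ne0$ and $b_i(x)\ne0$. A vertex $p_i$ at which the non-constant function $x$ is smallest will do, unless the other two values are equal; in that case take a vertex at which $x$ is largest. Now descend into the $i$th corner: put $\xi_0=\emptyset$ and, for $1\le n\le m$,
\[
\nu_n=L_{w\xi_{n-1}},\qquad \xi_n=\xi_{n-1}i^{\nu_n}\in C_n(w).
\]
Write $x_n=A_{\xi_n}x$ and $t_n=3b_i(x_n)^2/a_i(x_n)^2$. By Lemma~\ref{lem:corner}, these ratios are well defined and $t_n=(s_{\nu_n}/\kappa_{\nu_n})^2t_{n-1}$. Hence
\begin{equation}\label{eq:t}
t_0>t_1>\dots>t_m>0.
\end{equation}
On the other hand, \eqref{eq:equal}, \eqref{eq:ab} and Lemma~\ref{lem:corner} give, with $\nu=\nu_n$,
\[
r^{(\nu)}q_{i^\nu}=\frac{Q(x_n)}{Q(x_{n-1})}=\frac{\kappa_\nu^2+s_\nu^2\,t_{n-1}}{1+t_{n-1}}.
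\]
For fixed $\nu$, the last expression is strictly decreasing in $t_{n-1}$, because $s_\nu^2<\kappa_\nu^2$. Thus $\nu_n$ determines $t_{n-1}$. By \eqref{eq:t}, the levels $\nu_1,\dots,\nu_m\in T$ are then distinct, which is impossible since $m>\#T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $f\in\cF$ and $n\ge k\ge0$. For $w\in\tilde W_n$, \eqref{eq:harm} and \eqref{eq:key} yield
\[
\sum_{\xi\in C_m(w)}\sqrt{q_{w\xi}\cE_{w\xi}(f_k)}\le\theta\sqrt{q_w\cE_w(f_k)}.
\]
Summing over $w$ gives $H_{n+m}(f_k)\le\theta H_n(f_k)$, so $H_n(f_k)\to0$ as $n\to\infty$. Since $H_n$ is a seminorm, \eqref{eq:H} shows that
\[
\limsup_{n\to\infty}H_n(f)\le\limsup_{n\to\infty}\bigl(H_n(f_k)+H_n(f-f_k)\bigr)\le\sqrt{\cE(f-f_k)}.
\]
The right-hand side tends to $0$ as $k\to\infty$ by Lemma~\ref{lem:approx}. Lemma~\ref{lem:test} now completes the proof.
\end{proof}

\section{Concluding remarks}
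\begin{enumerate}
\item The proof gives a rate that is uniform in $L$. If $h$ is harmonic, meaning that $h=h_0$ on $V_*$, then
\[
H_n(h)\le\theta^{\lfloor n/m\rfloor}\sqrt{\cE(h)}.
\]
Since $\theta$ comes from compactness, we obtain no explicit value for it.

\item Condition~(A) concerns the value of the limiting fraction $\kappa_\nu^2/r^{(\nu)}=r^{(\nu)}$ of energy passed to a corner, which it requires to differ from $q_{i^\nu}$. The proof above uses only that the fraction keeps changing before the limit is reached. This is why the positivity of $s_\nu$ enters, and why no relation between $q$ and $r$ is needed.

\item The finiteness of $T$ is essential for the decay of $H_n$. If infinitely many levels are allowed, choose $L$ to be injective on $\tilde W_*$, and let $h$ be a non-constant harmonic function. Every $A_i^{(\nu)}$ is invertible \cite{Ts19,CQ20}, so $\cE_w(h)>0$ for all $w\in\tilde W_*$. We can then set $q_v=\cE_{wv}(h)/\cE_w(h)$ for $w\in\tilde W_*$ and $v\in S^{(L_w)}$. With these weights, $\cE_w(h)=q_w\cE(h)$ for every $w\in\tilde W_*$, and $H_n(h)=\sqrt{\cE(h)}$ for every $n$.
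\end{enumerate}

\end{document}
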